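\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Morse inequalities with optimal remainder]{Morse inequalities with optimal remainder on CR manifolds with $S^1$ action}
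\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a rigid CR line bundle over a compact connected CR manifold of dimension $2n-1$ with a transversal CR $S^1$ action. Hsiao and Li proved weak and strong Morse inequalities, with remainder $o(k^n)$, for the Fourier components of order at most $k\delta$ of the Kohn--Rossi cohomology of $L^k$. We prove them with remainder $O(k^{n-1})$, which is optimal in every degree. Nothing is assumed about the Levi form or the curvature. The same proof gives Demailly's inequalities with the optimal remainder $O(k^{d-1})$ on every compact complex manifold or orbifold of dimension $d$. The corank one case of a conjecture of Ma, Marinescu and Zelditch follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

To embed a CR manifold by sections of a line bundle, one first has to count the sections. On complex manifolds this is done by Demailly's holomorphic Morse inequalities \cite{D85}. Hsiao and Marinescu \cite{HM} obtained CR analogues under conditions on the Levi form. Hsiao and Li \cite{HL} showed that these conditions can be dropped in the presence of a circle action.

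Let $X$ be a compact connected CR manifold of dimension $2n-1$, $n\ge2$, with a transversal CR $S^1$ action and Levi form $\mathcal L$. Let $L$ be a rigid Hermitian CR line bundle with curvature $\mathcal R^L$ (see Section~\ref{s:setup} for the terminology). Fix $\delta>0$, and let $X(q,s)$ be the set where $\mathcal R^L+2s\mathcal L$ is nondegenerate with exactly $q$ negative eigenvalues. Put
\[
h^q_k=\dim H^q_{b,\le k\delta}(X,L^k),\qquad
I_q=\frac{(-1)^q}{(2\pi)^n(n-1)!}\int_{-\delta}^{\delta}\int_{X(q,s)}(i\mathcal R^L+2is\mathcal L)^{n-1}\wedge(-\omega_0)\,ds .
\]

\begin{theorem}[Hsiao--Li \cite{HL}]
For $0\le q\le n-1$ one has $h^q_k\le k^nI_q+o(k^n)$ and
\[
\sum_{j=0}^q(-1)^{q-j}h^j_k\le k^n\sum_{j=0}^q(-1)^{q-j}I_j+o(k^n),
\]
with equality when $q=n-1$.
\end{theorem}

The remainder comes with no rate. The same is true of the proofs of Demailly's theorem by Bismut \cite{Bi} and Berman \cite{Be}. It is also true of the later versions for single Fourier components \cite{HL2}, for $\mathbb R$ actions \cite{HZ}, for orbifolds \cite{Pu} and for sequences of line bundles \cite{LMMW}.

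Rates are known under curvature hypotheses. On a complex manifold of dimension $d$, Berndtsson \cite{Bn} proved $h^q(L^k)=O(k^{d-q})$ for semipositive $L$. A CR version is due to Wang and Zhou \cite{WZ}, and nef bundles on K\"ahler manifolds are treated in \cite{Q,CSWZ}. If the curvature has rank at most $r$ everywhere, Ma, Marinescu and Zelditch \cite{MMZ} conjectured that $h^q(L^k\otimes W)=O(k^r)$ for every vector bundle $W$. Bouche \cite{Bou} had proved this when the kernel of the curvature contains a foliation of codimension $r$. Qin \cite{Q} recently obtained $O_\eps(k^{r+\eps})$ in general, and $O(k^r)$ in degrees $0$ and $d$. For an arbitrary smooth metric we know of no earlier power saving in the Morse inequalities.

\begin{question}\label{q}
Do the Morse inequalities hold, without any curvature hypothesis, with a remainder of the same order as in the Riemann--Roch formula?
\end{question}

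We show that they do.

\subsection{Main results}

\begin{theorem}[weak Morse inequalities]\label{t:weak}
There is a constant $C$ such that $h^q_k\le k^nI_q+Ck^{n-1}$ for all $k\ge1$ and $0\le q\le n-1$.
\end{theorem}

\begin{theorem}[strong Morse inequalities]\label{t:strong}
There is a constant $C$ such that, for all $k\ge1$ and $0\le q\le n-1$,
\[
\sum_{j=0}^q(-1)^{q-j}h^j_k\le k^n\sum_{j=0}^q(-1)^{q-j}I_j+Ck^{n-1}.
\]
For $q=n-1$ the two sides differ by $O(k^{n-1})$.
\end{theorem}

The order $k^{n-1}$ cannot be lowered for any $n$, $q$ or $\delta$ (Section~\ref{s:ex}). Adding the strong inequalities in degrees $q+1$ and $q-2$ gives $h^q_k\ge k^n(I_q-I_{q-1}-I_{q+1})-Ck^{n-1}$. This sharpens the Grauert--Riemenschneider criterion of \cite{HL}.

\begin{corollary}
If $I_{q-1}=I_{q+1}=0$, then $h^q_k=k^nI_q+O(k^{n-1})$.
\end{corollary}

Now let $M$ be a compact connected complex manifold, or effective complex orbifold, of dimension $d\ge1$. We regard the curvature $\Theta$ of a Hermitian holomorphic line bundle as a Hermitian form. Let $M(\le q)$ be the set where it has at most $q$ negative eigenvalues. Put
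\[
\cM_q(\Theta)=\frac{(-1)^q}{d!}\int_{M(\le q)}\Big(\frac{i\Theta}{2\pi}\Big)^d,\qquad
\chi_q(\,\cdot\,)=\sum_{j=0}^q(-1)^{q-j}\dim H^j(M,\,\cdot\,).
\]

\begin{theorem}[Demailly's inequalities with optimal remainder]\label{t:dem}
Let $L$ be a holomorphic line bundle on $M$ with a smooth Hermitian metric of curvature $\Theta$, and let $W$ be a holomorphic vector bundle. Then
\[
\chi_q(L^k\otimes W)\le(\rk W)\,\cM_q(\Theta)\,k^d+O(k^{d-1}),\qquad 0\le q\le d.
\]
\end{theorem}

Adding two consecutive inequalities gives the weak form, and hence the following.

\begin{corollary}
If $\Theta$ is nowhere nondegenerate of index $q$, then $\dim H^q(M,L^k\otimes W)=O(k^{d-1})$. In particular the conjecture of Ma, Marinescu and Zelditch holds for $r=d-1$.
\end{corollary}

Applied to the bundles $E_{0,m}$ defined below, Theorem~\ref{t:dem} also improves the remainder $o(m^{n-1})$ of \cite{HL2} to $O(m^{n-2})$.

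The constants in these theorems depend on the Hermitian metric of $L$, and we do not claim that they are uniform in it. Theorem~\ref{t:main} states what we can prove uniformly.

\subsection{Set up and terminology}\label{s:setup}

We use the conventions of \cite{HL}. The generator $T$ of the action preserves $T^{1,0}X$ and is transversal to $T^{1,0}X\oplus T^{0,1}X$, and generic orbits are free. The real form $\omega_0$ annihilates $T^{1,0}X$ and satisfies $\omega_0(T)=-1$. The Levi form is $\mathcal L(U,\overline V)=\frac1{2i}\omega_0([U,\overline V])$.

A rigid Hermitian CR line bundle has local frames whose transition functions are CR and killed by $T$, and whose squared norms $e^{-\Phi}$ are killed by $T$. Thus $T$ acts on sections. As is implicit in the Fourier expansions of \cite{HL}, this action is understood to come from an action of $S^1$ on $L$. The group $H^q_{b,m}(X,L^k)$ is the cohomology of $\dbar_b$ on forms with $Tu=imu$, and $H^q_{b,\le k\delta}$ is the sum of these groups over $|m|\le k\delta$.

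Small transversals to the orbits make $M=X/S^1$ a compact effective complex orbifold of dimension $d=n-1$. By \cite{BRT} there are local coordinates $(z,\vartheta)$ in which $T=\partial_\vartheta$ and $T^{1,0}X$ is spanned by the fields $\partial_{z_j}+i\varphi_{z_j}\partial_\vartheta$, with $\varphi=\varphi(z)$ real. In these coordinates $\mathcal L=\partial\dbar\varphi$ and $\mathcal R^L=\partial\dbar\Phi$. Also
\[
\dbar_b\big(v(z)e^{im\vartheta-m\varphi}\big)=(\dbar v)\,e^{im\vartheta-m\varphi}.
\]
So the $m$-th Fourier component of the $\dbar_b$ complex of $L^k$ is the Dolbeault complex of a Hermitian orbifold line bundle $E_{k,m}$ on $M$ with local weight $k\Phi+2m\varphi$. Its curvature is $k\Theta_{m/k}$, where $\Theta_s=\mathcal R^L+2s\mathcal L$. Integration along the orbits gives
\begin{equation}\label{e:I}
\sum_{j=0}^q(-1)^{q-j}I_j=\int_{-\delta}^\delta\cM_q(\Theta_s)\,ds.
\end{equation}

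\subsection{Strategy}

Call $\Theta$ \emph{$q$-minimal} if $\cM_q(\Theta)\le\cM_q(\Theta+\partial\dbar u)$ for all $u\in C^\infty(M,\mathbb R)$. The infimum of these integrals was studied by Demailly \cite{D11}. Our main technical result is the following.

\begin{theorem}\label{t:main}
Fix $M$, a Hermitian metric $G_0$ on $M$, a Hermitian holomorphic vector bundle $W$, and constants $C_0,C_1,\dots$. There is a constant $C$ with the following property. Let $k\ge1$, and let $E$ be a Hermitian holomorphic line bundle whose curvature satisfies $\|\Theta\|_{C^j}\le C_jk$ for all $j$. Then for $0\le q\le d$:
\begin{enumerate}
\item[(a)] $\chi_q(E\otimes W)\le(\rk W)\cM_q(\Theta)+Ck^{d-1/3}$;
\item[(b)] if $\Theta$ is $q$-minimal, then $\chi_q(E\otimes W)\le(\rk W)\cM_q(\Theta)+Ck^{d-1}$.
\end{enumerate}
Moreover $|\chi_d(E\otimes W)-(\rk W)\cM_d(\Theta)|\le Ck^{d-1}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:dem}]
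If $\Theta$ is $q$-minimal, so is $k\Theta$, and (b) applies. Otherwise some metric on $L$ has Morse integral $\cM_q(\Theta)-\gamma$ with $\gamma>0$. Apply (a) to that metric. The gain $\gamma k^d$ absorbs the remainder for large $k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:weak} and~\ref{t:strong}]
Let $\mu_1\le\dots\le\mu_d$ be the eigenvalues of $\Theta$. The integrand of $\cM_q$ is a constant multiple of $\max(\mu_{q+1},0)\prod_{j\ne q+1}\mu_j$ when $q<d$, and of $\det\Theta$ when $q=d$. So it is a locally Lipschitz function of $\Theta$, and
\begin{equation}\label{e:riem}
\sum_{|m|\le k\delta}\cM_q(k\Theta_{m/k})=k^n\int_{-\delta}^\delta\cM_q(\Theta_s)\,ds+O(k^{n-1}).
\end{equation}
If every $\Theta_s$ with $|s|\le\delta$ is $q$-minimal, apply (b) to each $E_{k,m}$ and add. The total error is $O(k\cdot k^{d-1})=O(k^{n-1})$.

Otherwise, by continuity, there are a function $u$, a number $\gamma>0$ and an interval $J\subset[-\delta,\delta]$ of positive length with $\cM_q(\Theta_s+\partial\dbar u)\le\cM_q(\Theta_s)-\gamma$ on $J$. Apply (a) to each $E_{k,m}$, multiplying its metric by $e^{-ku}$ when $m/k\in J$. The gain $\gamma k^d(k|J|-1)$ absorbs the total error $O(k^{d+2/3})$ for large $k$.

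In both cases \eqref{e:I} and \eqref{e:riem} give the strong inequality. The assertion for $q=n-1$ follows in the same way from the last statement of Theorem~\ref{t:main}. The weak inequality is the sum of the strong ones in degrees $q$ and $q-1$.
\end{proof}

The last statement of Theorem~\ref{t:main} is immediate from Kawasaki's Riemann--Roch formula \cite{Ka}. From now on $q\le d-1$.

We are free to choose the metric on $M$, and we let it depend on $E$. Section~\ref{s:est} bounds the remainder in terms of this metric. Section~\ref{s:scal} constructs a metric for which the curvature has at most one small eigenvalue. Section~\ref{s:min} shows that, for minimal $\Theta$, the regions where this eigenvalue is positive and negative are separated by a set invariant along its eigendirection. We can then use long thin cells along that set.

Several tools are borrowed. The slowly varying metrics and decompositions follow H\"ormander \cite{Ho} and Fefferman--Phong \cite{FP}. The boxes along a distribution follow Nagel--Stein--Wainger \cite{NSW} and Catlin \cite{Ca}. Repeated anisotropic rescaling also occurs in \cite{Q}, where it is combined with Dolbeault homotopies.

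\section{The estimate of the remainder}\label{s:est}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $k$, of $E$ and of the point considered. We write $A\asymp B$ if $A\lesssim B\lesssim A$. A tensor in a chart is \emph{bounded} if each of its derivatives is $\lesssim1$. Local computations take place in a fixed finite atlas of uniformizing charts. The local groups have bounded order, so volumes in these charts and in $M$ are comparable.

\subsection{Scales}

\begin{definition}
A \emph{scale} is a pair $(G,K)$, consisting of a smooth Hermitian metric $G\gtrsim G_0$ and a smooth function $K\gtrsim1$, such that every $x\in M$ has a \emph{cell}. A cell is a biholomorphism $F_x$ from the unit ball $B\subset\C^d$ onto an open subset of a uniformizing chart, with $F_x(0)$ above $x$, in which $G^{\pm1}$, $(K/K(x))^{\pm1}$ and $\theta=\Theta/K$ are bounded. The \emph{cost} of the scale is
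\[
\cC(G,K)=\int_MK^{d-1}dv_G .
\]
\end{definition}

The pair $(G_0,k)$ is a scale of cost $\asymp k^{d-1}$. The maps $F_x$ are bounded, by the Cauchy estimates. So the metric and connection of $W$ are bounded in every cell.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\theta$ with respect to $G$, in order of increasing \emph{modulus}, and put $\lambda_j=1$ for $j>d$. The scale has \emph{corank $\le j$} if $|\lambda_{j+1}|+K^{-1}\gtrsim1$. Let $\mu$ be the $(q+1)$-st eigenvalue of $\Theta$ with respect to $G$ in \emph{increasing order}. Its sign does not depend on $G$, and $M(\le q)=\{\mu\ge0\}$. By the min-max principle, passing to a comparable metric changes $\mu$ and each $|\lambda_j|$ by a bounded factor.

\begin{lemma}\label{l:smooth}
Let $G'\gtrsim G_0$ and $K'\gtrsim1$ be a Hermitian metric and a function, not necessarily continuous. Suppose each $x$ has a holomorphic chart $F_x$ as above in which $G'$ is comparable to the Euclidean metric, $K'\asymp K'(x)$, and $\Theta/K'(x)$ is bounded. Then there is a scale $(G,K)$ with $G\asymp G'$ and $K\asymp K'$. Its cells are the restrictions of the $F_x$ to a fixed smaller ball.
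\end{lemma}

\begin{proof}
Fix a small $\eps$. Choose a maximal family of points $x_\nu$ for which the images in $M$ of the sets $F_{x_\nu}(\eps B)$ are disjoint. Comparing lengths shows that the sets $F_{x_\nu}(C\eps B)$ cover $M$. Comparing volumes shows that the sets $F_{x_\nu}(2C\eps B)$ have bounded overlap. The transition maps are holomorphic with differentials $\lesssim1$, so they are bounded on smaller balls.

Take $\chi\in C_0^\infty(2C\eps B)$ with $\chi\ge0$ and $\chi=1$ on $C\eps B$. Let $G$ and $K$ be the sums of the push-forwards of $\chi|dz|^2$ and $\chi K'(x_\nu)$, taken over $\nu$ and over the local groups.
\end{proof}

\subsection{A local eigenvalue estimate}

Let $D=\sqrt2(\dbar+\dbar^*)$ act on $(0,\bullet)$-forms with values in $E\otimes W$, the adjoint being taken for the metric of the scale.

\begin{lemma}\label{l:count}
Suppose the scale has corank $\le1$, and let $B'$ be a sufficiently small ball about the centre of a cell. Assume that $j>q$ and $\mu\ge-C'$ on $B'$, or that $j\le q$ and $\mu\le C'$ on $B'$, for a fixed $C'$. Then the Dirichlet realization of $D^2$ on $(0,j)$-forms on $B'$ has at most $CK^{d-1}(1+\Lambda)^d$ eigenvalues $\le\Lambda$. It has none below $C^{-1}\inf_{B'}|\mu|-C$.
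\end{lemma}

\begin{proof}
If $K\lesssim1$, this follows from G\aa rding's inequality. So let $K$ be large. On $B'$ there is a bounded splitting $T^{1,0}=V_-\oplus H\oplus V_+$ into spectral subbundles of $\Theta$, with $\rk H\le1$ and $\pm\Theta\gtrsim K$ on $V_\pm$. We may arrange that the eigenvalue $\nu$ on $H$ has smaller modulus than the others.

Take a bounded unitary frame $e_i$ adapted to the splitting, and let $\nabla_i,\nabla_{\bar i}$ act on the coefficients of a form. Modulo first order operators with bounded coefficients, $[\nabla_i,\nabla_{\bar l}]=\Theta_{i\bar l}$ and
\[
\tfrac12D^2=\sum_i\nabla_{\bar i}^*\nabla_{\bar i}+\sum_{i,l}\Theta_{i\bar l}\,\bar e^{\,l}\wedge\iota_{\bar e_i}.
\]
As in \cite{Ho65}, integrate by parts in the directions of $V_-$, and in one half of the term for $H$. For $u$ with compact support in $B'$ this gives
\[
\tfrac12\|Du\|^2=Q(u)+(\mathcal Tu|u)+(Pu|u).
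\]
Here $P$ is a first order operator in the $\nabla_i,\nabla_{\bar i}$ with bounded coefficients, and
\begin{align*}
Q(u)&=\sum_{V_+}\|\nabla_{\bar i}u\|^2+\sum_{V_-}\|\nabla_iu\|^2+\tfrac12\sum_H\big(\|\nabla_iu\|^2+\|\nabla_{\bar i}u\|^2\big),\\
\mathcal T&=\sum\Theta_{i\bar l}\,\bar e^{\,l}\wedge\iota_{\bar e_i}-\tr\Theta|_{V_-}-\tfrac12\tr\Theta|_H .
\end{align*}
Each derivative in $P$ either occurs in $Q$ or does so after an integration by parts. Hence $|(Pu|u)|\le\frac12Q(u)+C\|u\|^2$.

The eigenvalues of $\mathcal T$ in degree $j$ are indexed by sets of $j$ eigenvalues of $\Theta$. They are $\gtrsim K$, unless the set is the spectrum on $V_-$ or on $V_-\oplus H$. The hypothesis on $\mu$ allows these exceptions only if $H\ne0$, $\rk V_-=q$ and $\nu=\mu$. The exceptional eigenvalue is then $\mu/2$ for $j=q+1$, and $-\mu/2$ for $j=q$. So in all cases $\mathcal T\ge C^{-1}|\mu|-C$, which proves the last assertion.

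The commutation relation also gives $\|\nabla u\|^2\lesssim Q(u)+K\|u\|^2$. Let $Y_1,Y_2$ be a bounded real orthonormal frame of $H$. If $H=0$, then $|\mu|\asymp K$, and we take any bounded orthonormal pair. We obtain
\begin{equation}\label{e:form}
\|\nabla_{Y_1}u\|^2+\|\nabla_{Y_2}u\|^2+K^{-1}\|\nabla u\|^2\lesssim\|Du\|^2+\|u\|^2 .
\end{equation}

We count eigenvalues by averaging, as in the pseudo-Poincar\'e inequalities of \cite{SC}. Let $v$ range over a real linear subspace complementary to $Y_1,Y_2$. Let $Au(x)$ be the average of
\[
u\big(e^{t_1Y_1}e^{t_2Y_2}(x+v)\big)\quad\text{over}\quad |t_1|,|t_2|\le\eps,\ \ |v|\le\eps K(x_0)^{-1/2},
\]
where $x_0$ is the centre of the cell. The values are parallel transported to $x$ along the three arcs. Each of the three flows distorts volume by a bounded factor, so \eqref{e:form} gives $\|u-Au\|\lesssim\eps(\|Du\|+\|u\|)$.

The endpoint is a uniform local diffeomorphism of $(t_1,t_2,v)$. Hence $\|A\|_{HS}^2\lesssim\eps^{-2d}K^{d-1}$. Take $\eps$ to be a small multiple of $(1+\Lambda)^{-1/2}$. Then $\|Au\|\ge\frac12\|u\|$ on the spectral space of $[0,\Lambda]$, and the dimension of that space is at most $4\|A\|_{HS}^2$.
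\end{proof}

\subsection{Morse inequalities on a scale}

\begin{proposition}\label{p:morse}
Let $(g,K)$ be a scale of corank $\le1$. Let $Z_+,Z_-$ be closed sets covering $M$, with $\pm\mu\ge0$ on $Z_\pm$ and $K\lesssim1$ on $Z=Z_+\cap Z_-$. Suppose that some connection $\nabla'$ on $T^{1,0}M$ is bounded both in the cells of $(g,K)$ and in those of a scale $(G,K_1)$. Fix $\eps>0$ and put
\[
w(x)=\sup_{B_g(x,\eps)}(1+|\mu|)^{-1},\qquad \cE=\int_MK^{d-1}w\,dv_g .
\]
Then $\chi_q(E\otimes W)\le(\rk W)\cM_q(\Theta)+C\cE+C\,\cC(G,K_1)$.
\end{proposition}

\begin{proof}
Let $\cN=\{\dist_g(\cdot,Z)\le1\}$. Near $\cN$ we have $K\asymp1$. So $\vol\cN\lesssim\cE$, and in a radial gauge the connection of $E$ is bounded there too.

Fix $\eps'\le1/10$ much smaller than $\eps$ and than the balls of Lemma~\ref{l:count}. Choose a bounded function $p$, $0\le p\le1$, equal to $1$ on $Z_+$ and supported within distance $\eps'$ of $Z_+$. A connected set meeting both $Z_+$ and $Z_-$ meets $Z$. Hence $dp$ is supported within distance $\eps'$ of $Z$.

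Choose an even Schwartz function $f\ge0$ with $f(0)=1$ and $\supp\hat f\subset[-\eps',\eps']$. By finite propagation speed \cite{CGT}, the kernel of $f(D)$ at $(x,x)$ depends only on $D$ in $B_g(x,\eps')$.

\smallskip\noindent\emph{Step 1: reduction to a supertrace.}
Write $\Tr_j$ for the trace on $(0,j)$-forms. The $\dbar$ complex is exact on each nonzero eigenspace of $D^2$, so
\begin{align*}
\chi_q&\le\sum_{j\le q}(-1)^{q-j}\Tr_jf(D)\\
&\le(-1)^q\Str\big(pf(D)\big)+\sum_{j\le q}\Tr_j\big((1-p)f(D)\big)+\sum_{j>q}\Tr_j\big(pf(D)\big).
\end{align*}
Cover $M$, with bounded overlap, by the inner halves of balls $B'$ as in Lemma~\ref{l:count}, of radius much smaller than $\eps$. A ball meeting $\supp p$ lies in $Z_+$ or in $\cN$, so $\mu\ge-C$ on it. Likewise $\mu\le C$ on a ball meeting $\supp(1-p)$.

On the inner half of $B'$, the diagonal of the kernel in the uniformizing chart is that of the Dirichlet realization. The kernel on $M$ is a sum over the local group. Since $f\ge0$, the trace of each term is at most that of the identity term. By Lemma~\ref{l:count}, each ball therefore contributes $\lesssim K^{d-1}(1+\inf_{B'}|\mu|)^{-1}$. So the last two sums are $\lesssim\cE$.

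\smallskip\noindent\emph{Step 2: passage to the spin$^c$ Dirac operator.}
Let $D_0$ be the spin$^c$ Dirac operator of $g$, twisted by $E\otimes W$. Then $A=D_0-D$ is a bounded odd self-adjoint endomorphism \cite[Theorem~1.4.5]{MM}. Take a bounded cutoff $\chi$ equal to $1$ within distance $1/2$ of $Z$ and supported within distance $3/4$. Put
\[
D_1=D+\chi A,\qquad D_2=D_1+p(1-\chi)A.
\]
The diagonals of $f(D)$ and $f(D_1)$ agree outside $\cN$. They are $\lesssim1$ on $\cN$ by elliptic estimates. Next,
\[
p(x)\big[f(D_0)-f(D_1)\big](x,x)=\big[f(D_2)-f(D_1)\big](x,x).
\]
Indeed, on $B_g(x,\eps')$ either $\chi=1$, or $p=0$, or $p=1$. The integrated supertrace of the right side is $\operatorname{ind}D_2-\operatorname{ind}D_1=0$, by the McKean--Singer formula. (This is the relative index argument of \cite{GL}.) Hence
\[
\Str(pf(D))=\Str(pf(D_0))+O(\vol\cN).
\]

\smallskip\noindent\emph{Step 3: passage to small time.}
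For an odd Schwartz function $\phi$, the vanishing of supertraces of supercommutators gives
\begin{equation}\label{e:comm}
\Str\big(pD_0\phi(D_0)\big)=-\tfrac12\Str\big([D_0,p]\phi(D_0)\big).
\end{equation}
The right side involves the kernel only on $\supp dp$, near which all data are bounded. Taking $\xi\phi(\xi)=f(\xi)-e^{-\xi^2}$ gives $\Str(pf(D_0))=\Str(pe^{-D_0^2})+O(\vol\cN)$.

Now take $\phi(\xi)=\xi e^{-t\xi^2}$ in \eqref{e:comm}. The small time expansion of the heat kernel gives, for $0<t\le1$,
\[
\frac d{dt}\Str\big(pe^{-tD_0^2}\big)=\sum_ja_jt^{j}+O(\vol\cN),\qquad a_j=O(\vol\cN),
\]
where $j$ runs over finitely many negative elements of $\frac12\mathbb Z$.

The expansion is uniform because, by finite propagation speed, its coefficients and remainder are controlled by the local data. This includes the terms coming from an element $\gamma\ne1$ of a local group. If $\gamma$ moves $x$ by a small distance, the centre of mass of the orbit of $x$ under $\gamma$ is a nearby fixed point. In normal coordinates at that point $\gamma$ is linear. If $\gamma$ moves $x$ further, its term is exponentially small.

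The local index theorem says that $\Str(pe^{-tD_0^2})$ has a limit as $t\to0$. So $a_j=0$ for $j\le-1$, and
\[
\Str(pf(D))=\lim_{t\to0}\Str\big(pe^{-tD_0^2}\big)+O(\vol\cN).
\]

\smallskip\noindent\emph{Step 4: the limit.}
By the local equivariant index theorem (\cite[Chapter~6]{BGV}; see \cite[Chapter~14]{Du} for orbifolds), the limit is
\[
\sum_\Sigma\int_\Sigma p\,P_\Sigma\wedge e^{i\Theta/2\pi}.
\]
Here $\Sigma$ runs over $M$ and the finitely many twisted sectors. These are locally fixed sets of elements $\gamma\ne1$, and have dimension at most $d-1$. Up to a constant of bounded modulus, $P_\Sigma$ is a fixed Chern--Weil form of the Levi-Civita connection and the Chern connections of $\det T^{1,0}M$ and $W$. The degree zero part of $P_M$ is $\rk W$.

Let $P'_\Sigma$ be the form obtained by using $\nabla'$ on $TM$ and on $\det T^{1,0}M$. Then $P_\Sigma-P_\Sigma'=d\Upsilon_\Sigma$, with $\Upsilon_\Sigma$ bounded in the cells of $(g,K)$. Fixed sets are linear in normal coordinates, so they have volume $\lesssim1$ in each small ball of any scale. By Stokes' theorem, replacing $P_\Sigma$ by $P'_\Sigma$ changes the sum by integrals of $dp\wedge\Upsilon_\Sigma\wedge e^{i\Theta/2\pi}$. These are $O(\vol\cN)$.

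In a cell of $(G,K_1)$ the forms $P'_\Sigma$ are bounded and $|\Theta|\lesssim K_1$. So the sum equals
\[
\frac{\rk W}{d!}\int_Mp\Big(\frac{i\Theta}{2\pi}\Big)^d+O\big(\vol\cN+\cC(G,K_1)\big).
\]
Outside $\cN$, the function $p$ equals $1$ where $\mu>0$ and $0$ where $\mu<0$. Where $\mu=0$ we have $\Theta^d=0$. So the main term is $(-1)^q(\rk W)\cM_q(\Theta)+O(\vol\cN)$.
\end{proof}

\section{The scaling technique}\label{s:scal}

\subsection{Linear rescaling}

Let $(G,K)$ be a scale and $\nabla$ the Chern connection of $G$. For $\eta>0$, let $h_\eta$ be the Hermitian metric whose matrix in a $G$-unitary frame is $(\theta^2+\eta^2)^{1/2}$. Its eigenvalues are $\sigma_i=(\lambda_i^2+\eta^2)^{1/2}$. In a unitary eigenbasis put $\theta_{i\bar jl}=(\nabla_l\theta)_{i\bar j}$ and
\[
|\nabla\theta|_\eta^2=\sum_{i,j,l}\frac{|\theta_{i\bar jl}|^2}{\sigma_i\sigma_j\sigma_l}.
\]

\begin{lemma}\label{l:lin}
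Let $x\in M$, and let $\eta,\rho$ be numbers with
\begin{equation}\label{e:adm}
0<\rho\lesssim\eta\lesssim1,\qquad\rho\,|\nabla\theta(x)|_\eta\lesssim1 .
\end{equation}
In the cell at $x$, let $Q_\eps=\{v:|v|_{h_\eta(x)}<\eps\rho\}$, with $\eps$ small. Then on $Q_\eps$:
\begin{enumerate}
\item[(i)] $h_\eta$ and the $\sigma_i$ change by factors $1+O(\eps)$, so $|\lambda_i|$ changes by $O(\sqrt\eps\,\sigma_i)$;
\item[(ii)] $\rho|\nabla\theta|_\eta$ changes by $O(\eps)$;
\item[(iii)] $\theta/\rho^2$ is bounded in linear coordinates in which $Q_1$ is the unit ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the norms defined by $h_\eta(x)$, and represent $\theta$ either in the coordinate frame or in a bounded unitary frame. The ellipsoid $Q_\eps$ has Euclidean radius $\lesssim\eps\rho\eta^{-1/2}\lesssim\eps\eta^{1/2}$. So on $Q_\eps$ the transition matrix between the two frames changes by $O(\eps)$ in our norm.

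At $x$, ordinary and covariant derivatives of $\theta$ differ by terms whose components are $O(|\lambda_i|+|\lambda_j|)$. These have norm $\lesssim\eta^{-1}\lesssim\rho^{-1}$. For $j\ge2$, the $j$-th derivatives have norm $\lesssim\eta^{-1-j/2}\lesssim\rho^{-j}$. This proves (iii), and shows that $\rho\nabla\theta$ changes by $O(\eps)$.

Along a path of Hermitian matrices $\theta$, the Daleckii--Krein formula expresses each entry of $\dot h_\eta$ in an eigenbasis as the same entry of $\dot\theta$ times a divided difference of $(\xi^2+\eta^2)^{1/2}$. These differences have modulus at most $1$. So $|\dot h_\eta|_{h_\eta}\le|\dot\theta|_{h_\eta}$ in Hilbert--Schmidt norms. Integrate this along rays from $x$, as long as $h_\eta$ stays within a factor $2$ of $h_\eta(x)$. For small $\eps$ this gives (i) on all of $Q_\eps$, and (ii) follows.
\end{proof}

Suppose now that \emph{functions} $\eta,\rho$ satisfy \eqref{e:adm} and $K\rho^2\gtrsim1$ at every point. Suppose also that they are \emph{slowly varying}, that is, comparable on each $Q_\eps$ to their values at its centre. Lemmas~\ref{l:lin} and~\ref{l:smooth} then give a new scale $(G',K')$ with
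\begin{equation}\label{e:new}
\begin{gathered}
G'\asymp\rho^{-2}h_\eta,\qquad K'\asymp K\rho^2,\qquad|\lambda_i'|\asymp|\lambda_i|/\sigma_i,\\
K'^{\,d-1}dv_{G'}\asymp\frac{\sigma_1\cdots\sigma_d}{\rho^2}\,K^{d-1}dv_G.
\end{gathered}
\end{equation}
For example, fix $j\le d$ and take
\begin{equation}\label{e:cubic}
\eta=|\lambda_j|+K^{-1/3},\qquad\rho=\eta^{3/2}.
\end{equation}
These satisfy \eqref{e:adm}, and are slowly varying by (i). The new scale has corank $\le j-1$. The density of the cost is multiplied by a factor $\lesssim\eta^{j-3}$.

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Apply \eqref{e:cubic} with $j=1$ to $(G_0,k)$. The new scale has corank $0$ and cost $\lesssim k^{d-1}k^{2/3}$, and $K'\lesssim1$ where $\mu=0$. Use it as both scales in Proposition~\ref{p:morse}, with its Chern connection and $Z_\pm=\{\pm\mu\ge0\}$.
\end{proof}

\subsection{Reduction to corank one}

\begin{lemma}\label{l:weak}
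Consider a family of real functions $f$ with $\|f\|_{C^2}\le1$ on the double of a fixed Euclidean ball. Put $m_0=\sup_f|f|$ and $m_1=\sup_f|df|$. Then, on the ball and for all $\sigma>0$,
\[
\vol\{m_0<\sigma m_1^2\}\le C\sigma,\qquad\int_{\{m_0\le\sigma m_1\}}m_1\le C\sigma .
\]
\end{lemma}

\begin{proof}
The function $m_1$ is Lipschitz. Cover $\{m_1>0\}$, with bounded overlap, by balls $B'$ of radius $\eps\ell$, where $\ell$ is the value of $m_1$ at the centre. On $B'$ we have $m_1\asymp\ell$, and some $f$ has derivative $\gtrsim\ell$ in a fixed direction. Hence $\vol(B'\cap\{m_0\le t\})\lesssim t\ell^{-2}\vol B'$. Take $t=C\sigma\ell^2$ and $t=C\sigma\ell$, and sum over the balls.
\end{proof}

\begin{proposition}\label{p:one}
There is a scale of corank $\le1$ and cost $\lesssim k^{d-1}$.
\end{proposition}

\begin{proof}
For $d=1$ take $(G_0,k)$. For $d\ge2$ we rescale $(G_0,k)$ three times, each time multiplying the cost by a bounded factor. After each step the new scale is again called $(G,K)$.

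\smallskip\noindent\emph{Step 1.} If $d\ge3$, apply \eqref{e:cubic} with $j=3$. The scale now has corank $\le2$.

\smallskip\noindent\emph{Step 2.} Fix a small $\eps_0$. Within a fixed distance of the set where $|\lambda_2|+K^{-1/2}<\eps_0$, the first two eigenvectors span a bounded subbundle $N$. There
\[
\tau=\Big(\sum_{i,j,l\le2}|\theta_{i\bar jl}|^2\Big)^{1/2}
\]
is a Lipschitz function. Put $\eta=\rho=\min\{\eps_0,\,|\lambda_2|+\tau^2+K^{-1/2}\}$, and $\eta=\rho=\eps_0$ where $N$ is not defined.

We have $|\nabla\theta|_\eta\lesssim\tau\eta^{-3/2}+\eta^{-1}\lesssim\rho^{-1}$. On $Q_\eps$, the function $\tau$ changes by $O(\eps\sqrt\eta)$ and $|\lambda_2|$ by $O(\sqrt\eps\,\eta)$. So $\eta$ is slowly varying. The factor $\sigma_1\cdots\sigma_d/\rho^2$ in \eqref{e:new} is $\lesssim1$, and the new scale has corank $\le2$. We claim that
\begin{equation}\label{e:tau}
\tau'\gtrsim1\quad\text{wherever $|\lambda_2'|+1/K'$ is small enough.}
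\end{equation}
At such a point $|\lambda_2|+K^{-1/2}$ is a small fraction of $\eta$, so $\tau\gtrsim\sqrt\eta$. In the new cell, the restriction of $K\nabla\theta/K'$ to $N$ has norm $\asymp\tau\eta^{-1/2}\gtrsim1$. There $\theta'(v,\cdot)=O(|\lambda_2'|)$ for unit vectors $v\in N$, so $N'$ is within $O(|\lambda_2'|)$ of $N$. The old connection and $d\log(K'/K)$ are bounded in the new cell. Changing the connection, the normalization and the plane therefore changes this restriction by $O(|\lambda_2'|)$. This proves \eqref{e:tau}.

\smallskip\noindent\emph{Step 3.} Put
\[
a=|\lambda_2|+K^{-1/3},\qquad\rho=a^{3/2},\qquad\eta_0=|\lambda_1|+\rho+K^{-1/3},\qquad \mathsf n(\eta)=\rho|\nabla\theta|_\eta .
\]
For $\eta\ge\eta_0$ we have $\sigma_1\asymp\eta$ and $\sigma_j\gtrsim a$ for $j\ge2$. So the components without an index $1$ contribute at most a constant $c_1$ to $\mathsf n(\eta)$, and
\begin{equation}\label{e:n}
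\mathsf n(A\eta)\le c_1+CA^{-1/2}\mathsf n(\eta)\qquad(A\ge1,\ \eta\ge\eta_0).
\end{equation}
Let $\eta$ be the least number $\ge\eta_0$ with $\mathsf n(\eta)\le4c_1$. Then $\eta\lesssim a$, so $\sigma_2\asymp a$, and \eqref{e:adm} holds.

Let $y$ lie in the ellipsoid $Q_\eps$ at $x$. By Lemma~\ref{l:lin},
\[
\frac{a(y)}{a(x)}-1,\qquad\frac{\eta_0(y)-\eta_0(x)}{\eta(x)},\qquad \mathsf n_y(\eta(x))-\mathsf n_x(\eta(x))
\]
are all $O(\sqrt\eps)$. With \eqref{e:n} this gives $\eta(y)\lesssim\eta(x)$. The reverse inequality is clear if $\eta(x)=\eta_0(x)$. Otherwise $\mathsf n_y(\eta(x))\ge2c_1$, and \eqref{e:n} at $y$ bounds $\eta(x)/\eta(y)$.

So $\eta$ and $\rho$ are slowly varying. By \eqref{e:new} the new scale has corank $\le1$, and the density of the cost is multiplied by a factor $\lesssim\eta/a^2$. It remains to show that
\begin{equation}\label{e:goal}
\int\frac{\eta}{a^2}\,dv_G\lesssim1
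\end{equation}
on a ball of fixed radius about each point. This is clear unless $a$ is small at that point. In that case $\tau\gtrsim1$ on the ball, by \eqref{e:tau}.

Let $S=\theta|_N$, a section of the real vector bundle of Hermitian forms on $N$. Thus $|S|\asymp|\lambda_2|$, and $\nabla S$ is the restriction of $\nabla\theta$ in its first two arguments. Put $\beta=|S\wedge\nabla S|/|S|$, where the exterior product is taken in that bundle. For $l=1,2$,
\[
\theta_{1\bar2l},\qquad\theta_{2\bar1l},\qquad\theta_{1\bar1l}-(\lambda_1/\lambda_2)\,\theta_{2\bar2l}\qquad\text{are all }O(\beta).
\]
Since $d\Theta=0$, we also have $\theta_{i\bar jl}-\theta_{l\bar ji}=O(|\lambda_j|)$. Hence $\theta_{2\bar21}$, $\theta_{1\bar12}$, $\theta_{1\bar11}$ and $(\lambda_1/\lambda_2)\theta_{2\bar22}$ are $O(\beta+a)$.

So all components on $N$ except $\theta_{2\bar22}$ are $O(\beta+a)$. If $\beta+a$ is small, $\tau\gtrsim1$ forces $|\theta_{2\bar22}|\gtrsim1$. In all cases, therefore, $|\lambda_1|\lesssim a(\beta+a)$. For $\eta'\ge\eta_0$, the components with an index $1$ contribute $\lesssim\rho/\eta'+\rho(\beta+a)\eta'^{-3/2}$ to $\mathsf n(\eta')$. Consequently
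\[
\eta\lesssim a\beta^{2/3}+a^{3/2}+K^{-1/3}.
\]

Since $\tau\gtrsim1$, some component of $S$ in a bounded frame can be taken as a real coordinate $x_1$. Write $S=b(x')+x_1e(x)$, with $b$ and $e$ bounded. Then $|S|\asymp|x_1|+|b|$ and $S\wedge e=b\wedge e$. So
\[
\beta\lesssim\frac{|b|}{|x_1|+|b|}+|db|+a,\qquad a\asymp|x_1|+|b|+K^{-1/3}.
\]
It follows that
\[
\frac\eta{a^2}\lesssim\frac{|b|^{2/3}}{(|x_1|+|b|)^{5/3}}+\frac{|db|^{2/3}}{|x_1|+|b|}+|x_1|^{-1/2}+\frac{K^{-1/3}}{(|x_1|+K^{-1/3})^2}.
\]
The integral in $x_1$ is $\lesssim1+(|db|^2/|b|)^{1/3}$, with $0/0=0$. By Lemma~\ref{l:weak}, $|db|^2/|b|$ is bounded in weak $L^1$. Its cube root therefore has integral $\lesssim1$ in $x'$. This proves \eqref{e:goal}.
\end{proof}

\section{Strong Morse inequalities for minimal metrics}\label{s:min}

\subsection{The first variation}

\begin{lemma}\label{l:inv}
Let $\Theta$ be $q$-minimal. There are closed sets $Z_\pm$ covering $M$, with $\pm\mu\ge0$ on $Z_\pm$, that have the following property. Take any Hermitian metric, and an open subset $U$ of a uniformizing chart on which $\Theta$ has $q$ negative eigenvalues below $\mu$ and $d-q-1$ positive eigenvalues above $\mu$. Let $H$ be the eigenline of $\mu$. Then $Z_\pm\cap U$ are invariant under the local flows of smooth real vector fields in $H$.
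\end{lemma}

\begin{proof}
Put $\mathcal Pu=(-1)^q\,i\partial\dbar u\wedge(i\Theta)^{d-1}$. For an integrable real form $v$ of top degree, put
\[
\mathsf N(v)=\int_{\{\mu>0\}}v+\int_{\{\mu=0\}}v_+ .
\]
The right derivative of $\cM_q(\Theta+t\partial\dbar u)$ at $t=0$ is a positive multiple of $\mathsf N(\mathcal Pu)$. This follows by dominated convergence, since the integrand is Lipschitz. Indeed, near a matrix of corank one with $\mu=0$ the integrand is $((-1)^q\det)_+$. At a matrix of higher corank both its derivative and $\mathcal Pu$ vanish.

So the sublinear functional $\mathsf N$ is nonnegative on the range of $\mathcal P$. By the Hahn--Banach theorem there is $p_*\in L^\infty$ with $\int p_*\mathcal Pu=0$ for all $u$, and $\int p_*v\le\mathsf N(v)$ for all $v$. The inequality says that, almost everywhere, $0\le p_*\le1$, with $p_*=1$ where $\mu>0$ and $p_*=0$ where $\mu<0$. Set
\[
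Z_+=\supp p_*,\qquad Z_-=\supp(1-p_*).
\]
These sets cover $M$, and $\pm\mu\ge0$ on $Z_\pm$.

Let $u$ have compact support in $U$. By averaging over the local group, we need not assume that $u$ is invariant. Since $d\Theta=0$, the operator $\mathcal P$ is in divergence form, with coefficient matrix a positive multiple of $(-1)^q\operatorname{adj}\Theta$. This matrix is positive on $H$ and divisible by $\mu$ on $H^\perp$. Thus, with a local real orthonormal frame $Y_1,Y_2$ of $H$,
\[
\mathcal Pu=\big(\mathcal P_Hu+\dive(\mu Y_u)\big)dv,\qquad\mathcal P_Hu=\sum_{i=1}^2\dive\big(\kappa\,(Y_iu)Y_i\big).
\]
Here $\kappa>0$, and $Y_u$ is a smooth vector field with compact support. As $d\mu=0$ almost everywhere on $\{\mu=0\}$, we have $p_*\dive(\mu Y_u)=\dive(\mu_+Y_u)$ almost everywhere. The integral of this function is zero. Therefore
\begin{equation}\label{e:harm}
\int\nu\,\mathcal P_Hu\,dv=0\qquad\text{for }\nu=p_*\text{ and for }\nu=1-p_*,\quad u\in C^2_0(U).
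\end{equation}

Bony's theorem \cite[Th\'eor\`eme~2.1]{Bo} states that a closed set is invariant under a Lipschitz vector field if the field is tangent to every ball touching the set from outside, at the point of contact. Suppose this condition fails for $\supp\nu$, a field $Y_i$, and a ball $B(y_0,R)$ touching at $x_0$. Put
\[
\psi=R^2-|y-y_0|^2-|y-x_0|^2 .
\]
Then $\psi(x_0)=0$, $Y_i\psi(x_0)\ne0$, and $\psi\le-|y-x_0|^2$ on $\supp\nu$. Take $u=(\psi+\eps)_+^3$, cut off outside a fixed neighbourhood of $x_0$. On $\supp\nu\cap\{\psi>-\eps\}$ we have
\[
\mathcal P_Hu=6\kappa(\psi+\eps)\sum_l(Y_l\psi)^2+O\big((\psi+\eps)^2\big)>0
\]
for small $\eps$. On the rest of $\supp\nu$ we have $\mathcal P_Hu=0$. This contradicts \eqref{e:harm}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(b)}

Let $(G,K)$ be the scale of Proposition~\ref{p:one}, and let $Z_\pm$ be the sets of Lemma~\ref{l:inv}. Put
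\[
Z=Z_+\cap Z_-,\qquad c=\mu/K,\qquad\rho=\dist_G(\cdot,Z)+K^{-1/2}.
\]
The Lipschitz function $c$ vanishes on $Z$. Fix a small $\eps_1$. Within a fixed distance of $\{\rho\le2\eps_1\}$, the function $K$ is large and $c=\lambda_1$ is small. There $c$ and its eigenline $H$ are bounded, and Lemma~\ref{l:inv} applies.

Where $\rho\le2\eps_1$, define
\begin{gather*}
\ell(x)=\rho(x)+\sup\big\{|df(x)|:\ \|f\|_{C^2}\le1\text{ in the cell at }x,\ f|_Z=0\big\},\\
r^{-2}=\frac{|dc|}\rho+\Big(\frac\ell\rho\Big)^{2/3}.
\end{gather*}
Then $\rho^{1/2}\lesssim r\le1$. By cutting off and by Taylor's formula, a bounded function $f$ that vanishes on $Z$ near $x$ satisfies, at $x$,
\begin{equation}\label{e:van}
|df|\lesssim\ell,\qquad|f|\lesssim\rho|df|+\rho^2 .
\end{equation}
Define a metric and a function by
\[
g'=r^{-2}G|_H\oplus\rho^{-2}G|_{H^\perp},\qquad K'=K\rho^2\qquad\text{on }\{\rho<\eps_1\},
\]
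and by $(g',K')=(G,K)$ elsewhere. The two definitions are comparable where $\rho\asymp\eps_1$.

\smallskip\noindent\emph{Step 1: coordinates along $H$.}
Fix $x$ with $\rho(x)<\eps_1$. In Steps 1 to 3 the letters $\rho,\ell,r$ denote the values at $x$.

In the cell at $x$, choose linear coordinates $(t,z)\in\C\times\C^{d-1}$ in which $H_x$ is the $t$-axis and $H_x^\perp=\{t=0\}$. On a ball of fixed radius, $\theta$ is uniformly nondegenerate on the hyperplanes $t=\mathrm{const}$. Let $Y_1,Y_2$ be the real vector fields in $H$ that lift $\partial_{t_1},\partial_{t_2}$, where $t=t_1+it_2$. Define bounded coordinates $(t,y)$ by
\[
(t,\Gamma(t,y))=e^{t_1Y_1}e^{t_2Y_2}(0,y).
\]
In these coordinates
\[
Y_1=\partial_{t_1},\qquad Y_2=\partial_{t_2}+b\cdot\partial_y,\qquad b|_{t_1=0}=0,\qquad[Y_1,Y_2]=\partial_{t_1}b\cdot\partial_y.
\]
By Lemma~\ref{l:inv}, $Z$ has the form $\{y\in Z_0\}$.

We have $\iota_{Y_i}\Theta=Kc\,\alpha_i$ with bounded $1$-forms $\alpha_i$. Since $d\Theta=0$, Cartan's formula gives
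\[
\iota_{[Y_1,Y_2]}\Theta=\operatorname{Lie}_{Y_1}(Kc\,\alpha_2)-\iota_{Y_2}d(Kc\,\alpha_1).
\]
The bracket is tangent to the hyperplanes $t=\mathrm{const}$. Therefore
\begin{equation}\label{e:br}
\partial_{t_1}b\ \text{ is a linear combination of $c$ and $dc$ with bounded coefficients.}
\end{equation}

\smallskip\noindent\emph{Step 2: estimates on a box.}
Let $R=\{|t|<\eps r,\ |y|<\eps\rho\}$, with $\eps$ small. Translations in $t$ preserve $Z$. So the functions $\rho(\cdot)$ and $\ell(\cdot)$ are comparable on $R$ to their values at $x$.

Every $\partial_t^\alpha c$ vanishes on $Z$. By \eqref{e:van}, on $R$,
\[
|d\partial_t^\alpha c|\lesssim\ell\le\rho/r^3,\qquad|\partial_t^\alpha c|\lesssim\rho\ell .
\]
In particular $dc$ changes on $R$ by $O(\eps r\ell+\eps\rho)=O(\eps\rho/r^2)$. One of the two terms defining $r^{-2}$ is at least $r^{-2}/2$ at $x$. That term stays $\gtrsim r^{-2}$ on $R$, and both terms stay $\lesssim r^{-2}$. So $r(\cdot)\asymp r$ on $R$. Also $|dc|\lesssim\rho/r^2$ on $R$, and hence $|c|\lesssim\rho^2/r^2$ by \eqref{e:van}.

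Write $f=O_*(A)$ if every $(r\partial_t)^\alpha(\rho\partial_y)^\beta f$ is $O(A)$ on $R$. The estimates above cover the derivatives of $c$ with $|\beta|\le1$. Those with $|\beta|\ge2$ are $O(\rho^2)$. Using $\rho\lesssim r$ and \eqref{e:br}, we get
\begin{equation}\label{e:star}
c=O_*(\rho^2/r^2),\qquad dc=O_*(\rho/r^2),\qquad b=O_*(\rho/r).
\end{equation}

\smallskip\noindent\emph{Step 3: the new cells.}
By \eqref{e:star}, the frame $rY_1,\,rY_2,\,\rho\partial_y$ is bounded, with bounded inverse, in the coordinates $(t/r,y/\rho)$. Let $e_1,\dots,e_d$ be a bounded $G$-unitary frame with $e_1\in H$. Since $\rho\lesssim r$, the same is true of the frame
\begin{equation}\label{e:frame}
re_1,\ \rho e_2,\ \dots,\ \rho e_d
\end{equation}
together with its conjugates. In this frame $g'$ is comparable to the identity. The matrix of $\theta/\rho^2$ is the direct sum of $cr^2/\rho^2$ and the matrix of $\theta|_{H^\perp}$. It is bounded, by \eqref{e:star}.

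To make the coordinates holomorphic, note that $(Y_1+iY_2)z=0$. Hence
\[
\partial_{\bar t}\Gamma=-\tfrac i2(b\cdot\partial_y)\Gamma=O_*(\rho/r).
\]
The Cauchy transform gives a holomorphic map $\gamma(t)$ on a smaller disc with $\gamma(0)=0$ and $\gamma-\Gamma(\cdot,0)=O_*(\rho)$. The holomorphic coordinates $\big(t/r,\,(z-\gamma(t))/\rho\big)$ are then related to $(t/r,y/\rho)$, on a ball of fixed radius, by a bounded diffeomorphism with bounded inverse.

Where $\rho\ge\eps_1$ we use the old cells, shrunk by a fixed factor. Lemma~\ref{l:smooth} now gives a scale $(g,K'')$ comparable to $(g',K')$. It has corank $\le1$, and $K''\lesssim1$ on $Z$. Let $\mu_g$ be the eigenvalue $\mu$ for this scale. On $\{\rho<\eps_1\}$ we have
\begin{equation}\label{e:dens}
|\mu_g|\asymp Kr^2|c|,\qquad K''^{\,d-1}dv_g\asymp r^{-2}K^{d-1}dv_G .
\end{equation}

Let $\nabla'$ be a connection that is bounded for $(G,K)$ and preserves $H$ and $H^\perp$ near $\{\rho\le2\eps_1\}$. It is obtained from the Chern connection of $G$ by cutting off the off-diagonal blocks. Its matrix is block diagonal, so it is the same in the frame \eqref{e:frame} as in the frame $(e_i)$. Hence $\nabla'$ is bounded in the new cells too.

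\smallskip\noindent\emph{Step 4: the remainder.}
Apply Proposition~\ref{p:morse} to $(g,K'')$, with $(G,K)$ as the second scale. Choose the radius in the definition of $w$ so small that the balls lie in the boxes $R$. It remains to show that $\cE\lesssim\cC(G,K)$. By \eqref{e:dens}, it is enough to prove
\begin{equation}\label{e:last}
\int_{\{\rho<\eps_1\}}r^{-2}w\,dv_G\lesssim1
\end{equation}
on each small $G$-ball. We first show that
\begin{equation}\label{e:w}
r^{-2}w\lesssim\Big(\frac\ell\rho\Big)^{2/3}+\frac\ell{K\rho^3}.
\end{equation}
This is clear if $|dc|<\rho/(2r^2)$ at $x$. Otherwise $r^{-2}\lesssim\ell/\rho$, and it suffices to show that $w\lesssim(K\rho^2)^{-1}$. That is trivial if $K\rho^2\le4$.

If $K\rho^2>4$, then $\dist_G(x,Z)\ge\rho/2$. The box $R$ and its $\eps\rho$-neighbourhood then miss $Z$, so $c$ does not change sign there. On $R$ we have $|dc|\gtrsim\rho/r^2\ge\rho$. Taylor's formula along a segment of length $\eps\rho$ gives
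\[
|c|\ge\eps\rho|dc|-C\eps^2\rho^2\gtrsim\rho^2/r^2\qquad\text{on }R.
\]
Thus $|\mu_g|\gtrsim K\rho^2$ on $R$, which proves \eqref{e:w}.

Finally, apply Lemma~\ref{l:weak} to the family of all functions of $C^2$ norm at most $1$ on the doubled ball that vanish on $Z$. We have $\ell\lesssim\rho+m_1$ and $m_0\lesssim\rho m_1+\rho^2$. If $m_1\ge A\rho$ with $A\ge1$, then $m_0\lesssim m_1^2/A$. If $\rho\le\sigma\le m_1$, then $m_0\lesssim\sigma m_1$. So the lemma gives
\[
\vol\{\ell>A\rho\}\lesssim\frac1A,\qquad\int_{\{\rho\le\sigma\}}\ell\lesssim\sigma .
\]
The first estimate shows that $\int(\ell/\rho)^{2/3}\lesssim1$. Apply the second with $\sigma=2^jK^{-1/2}$, where $K$ is evaluated at the centre of the ball. Since $\rho\ge K^{-1/2}$, this gives
\[
\int\frac{\ell}{K\rho^3}\lesssim\sum_{j\ge0}4^{-j}\lesssim1 .
\]
This proves \eqref{e:last}. Hence $\cE\lesssim\cC(G,K)\lesssim k^{d-1}$, and Theorem~\ref{t:main}(b) follows. \qed

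\section{Examples}\label{s:ex}

\subsection{Products of curves}

Fix $0\le q\le d$. Let $\Sigma$ be a curve of genus $2$, with a negatively curved line bundle of degree $-1$. Give $\mathcal O(1)\to\mathbb P^1$ the Fubini--Study metric. On $M=\Sigma^q\times(\mathbb P^1)^{d-q}$, let $L$ be the exterior tensor product of these bundles. Its curvature has index $q$ everywhere, and $\cM_q(\Theta)=1$.

By the Riemann--Roch and K\"unneth formulas, the cohomology of $L^k$ is concentrated in degree $q$, where it has dimension $(k+1)^d$. Thus
\[
\chi_q(L^k)-\cM_q(\Theta)k^d\ge d\,k^{d-1}.
\]
So the remainder in Theorem~\ref{t:dem} is optimal.

\subsection{Levi-flat CR manifolds}

Take $X=M\times S^1$ with $M$ as above and $n=d+1$, and pull back $L$. Then $I_q=2\delta$, the other $I_j$ and $h^j_k$ vanish, and
\[
h^q_k=(2\lfloor k\delta\rfloor+1)(k+1)^{n-1}.
\]
For infinitely many $k$ the fractional part of $k\delta$ is at most $1/2$. For these $k$,
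\[
h^q_k-k^nI_q\ge2\delta(n-1)\,k^{n-1}.
\]
So the remainders in Theorems~\ref{t:weak} and~\ref{t:strong} are optimal for every $n$, $q$ and $\delta$.

\end{document}
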